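# A Short Derivation of the Linear Boltzmann Equation from a Random Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Erdős and Yau that the averaged Wigner distribution of a quantum particle in a weak Gaussian random potential converges to a solution of the linear Boltzmann equation, for all macroscopic times and in all dimensions $d\ge2$. No Feynman graphs are used. One estimate in Wiener chaos, proved by the Schwarz inequality and the decay of the free Green function, yields both an approximate solution and the collision operator.

## 1. Introduction

Let $V$ be a real, centered, stationary Gaussian field on $\mathbb R^d$, $d\ge2$, with covariance $\mathbf E\,V(x)V(y)=G(x-y)$. A quantum particle weakly coupled to this field evolves according to
$$
i\partial_t\psi_t=H\psi_t,\qquad H=H_0+\lambda V,\qquad H_0=-\tfrac12\Delta,\qquad 0<\lambda\ll1 . \tag{1.1}
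$$
The particle is scattered about once in a time $\lambda^{-2}$. In the *weak coupling limit* one therefore sets
$$
\varepsilon=\lambda^2,\qquad (X,T)=(\varepsilon x,\varepsilon t), \tag{1.2}
$$
leaves the velocity $v$ unscaled, and lets $\varepsilon\to0$.

Spohn [15] derived a linear Boltzmann equation in this limit for small $T$, and Ho, Landau and Wilkins [11] treated higher correlation functions under the same restriction. Erdős and Yau [8] proved the convergence for all $T$. They expand the wave function by the Duhamel formula, estimate crossing, nested and simple pairings separately, and control the remainder by subdividing the time integration. Erdős, Salmhofer and Yau [7] reached diffusive times by renormalizing the propagator and refining the graph estimates. Hernández [10] gave another derivation, also valid on diffusive time scales, through a geometric analysis of wave packet paths; it applies to observables supported away from zero momentum.

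Several works avoid graphs. Black, Drogin and Hernández [1] prove time averaged diffusion on the lattice using self-consistent equations and concentration of the resolvent. In their work crossing estimates are replaced by $\ell^p\to\ell^q$ bounds on the full resolvent. The Fock space form of (1.1) was used by Breteaux [2], who obtained the Boltzmann equation when the field is periodically resampled, by Breteaux and Nier [3] for estimates on the number operator, and by Duerinckx and Shirley [6] for the decay of time correlations. These papers do not derive the Boltzmann equation for (1.1) itself.

Our purpose is to prove the theorem of [8] by an elementary argument. We write $V=A+A^*$ in terms of annihilation and creation operators and build an approximate solution using $A^*$ only. On this solution $\lambda A$ acts as a deterministic Fourier multiplier of size $\lambda^2$, up to an error which is $o(\lambda^2)$ *in norm*. Such an error can be integrated over a time $T\lambda^{-2}$ by unitarity alone. The same statement, with a function of the momentum inserted, produces the collision operator. Hence there are no pairings to classify and no ladder series to identify, and all dimensions $d\ge2$ are treated together.

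The form of the approximate solution is borrowed. Resolvent equations truncated in Wiener chaos were used by Landim, Quastel, Salmhofer and Yau [12]. A triangular ansatz justified by a "replacement lemma" appears in the work of Cannizzaro, Erhard and Toninelli [4] and of Cannizzaro, Gubinelli and Toninelli [5] on stochastic PDEs. Shifting the energy by the self-energy is standard (see [1, 7]), and our initial momentum cutoff is the one used in [8] for $d=2$. What we add is the replacement estimate for the Schrödinger resolvent (Lemma 3.1), and the observation that it controls both the tail of the expansion and the evolution of observables. The argument relies on the Gaussian law, and we do not address times beyond the kinetic scale.

The limiting equation is
$$
\partial_TF_T(X,v)+v\cdot\nabla_XF_T(X,v)=\int\sigma(v,u)\big[F_T(X,u)-F_T(X,v)\big]du, \tag{1.3}
$$
with $\sigma(v,u)=4\pi\widehat G(v-u)\,\delta(u^2-v^2)$. Its collision operator is
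$$
\mathcal Lf(v)=\int\sigma(v,u)[f(u)-f(v)]\,du
=2\pi|v|^{d-2}\int_{S^{d-1}}\widehat G(v-|v|\nu)\,\big[f(|v|\nu)-f(v)\big]\,d\nu .
$$
For a finite measure $F_0$, the solution $F_T$ is the distribution at time $T$ of a particle which moves freely and jumps from $v$ to $u$ at rate $\sigma(v,u)$. The map $F_0\mapsto F_T$ is linear and positive, and it preserves the total mass and the distribution of $|v|$. For $\zeta\in\mathbb R^d$ and $f\in C_c(\mathbb R^d)$,
$$
\int e^{i\zeta\cdot X}f\,dF_T=\int e^{i\zeta\cdot X}f\,dF_0+\int_0^T ds\int e^{i\zeta\cdot X}\,(i\zeta\cdot v+\mathcal L)f\,dF_s . \tag{1.4}
$$

### 1.1 Notations

All integrals are with respect to Lebesgue measure, and $G(x)=\int\widehat G(q)e^{iq\cdot x}dq$. The measure $\widehat G(q)\,dq$, and hence equation (1.3), is the same as in [8], where the factors of $2\pi$ are distributed differently. We write $p=-i\nabla_x$ and $\langle x\rangle=(1+x^2)^{1/2}$. Scalar products are antilinear in the first argument.

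The Wigner transform and its rescaling are
$$
W_\psi(x,v)=(2\pi)^{-d}\int e^{iv\cdot y}\,\overline{\psi(x+y/2)}\,\psi(x-y/2)\,dy,\qquad
W^\varepsilon_\psi(X,v)=\varepsilon^{-d}W_\psi(X/\varepsilon,v).
$$
If $J(X,v)=\int e^{i\zeta\cdot X}f_\zeta(v)\,d\zeta$ is a Schwartz function, then
$$
\int J\,W^\varepsilon_\psi\,dX\,dv=\int\big\langle\psi,\;e^{i\varepsilon\zeta\cdot x}f_\zeta(p+\varepsilon\zeta/2)\,\psi\big\rangle_{L^2}\,d\zeta . \tag{1.5}
$$

### 1.2 Main Result

*Assumptions.* As in [8], let $\widehat G=R^2$, where $R$ is a real radial Schwartz function, and let
$$
\psi_0^\varepsilon(x)=\varepsilon^{d/2}h(\varepsilon x)\,e^{iS(\varepsilon x)/\varepsilon},\qquad
F_0(X,v)=|h(X)|^2\,\delta(v-\nabla S(X)),
$$
where $h,S\in\mathcal S(\mathbb R^d)$ and $S$ is real.

Almost surely $V$ is continuous and $O(\langle x\rangle)$. Hence $H$ is essentially self-adjoint on $C_c^\infty$ by the Faris–Lavine theorem, which requires only $V\in L^2_{\rm loc}$ and $V\ge-C\langle x\rangle^2$ (see [14, Section X.5]).

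**Theorem 1.1** (Erdős–Yau). *Let $d\ge2$ and $\lambda=\sqrt\varepsilon$, and let $\psi^\varepsilon_t=e^{-itH}\psi_0^\varepsilon$. If $d=2$, assume that $F_0(\{v=0\})=0$. Then for every $T>0$ and every $J\in\mathcal S(\mathbb R^{2d})$,*
$$
\lim_{\varepsilon\to0}\mathbf E\int J\,W^\varepsilon_{\psi^\varepsilon_{T/\varepsilon}}\,dX\,dv=\int J\,dF_T ,
$$
*where $F_T$ solves (1.3) with initial condition $F_0$.*

*Convention.* Constants $C$ may depend on $d$, $G$, $T$, the norm of the initial data, and the fixed cutoffs and test functions. They do not depend on $\varepsilon$ or on the variables $n$, $w$, $\alpha$, $L$ below. Limits are taken as $\varepsilon\to0$, and $\varepsilon$ is assumed small.

## 2. Outline of the Proof

### 2.1 The chaos expansion

Let $g(x)=(2\pi)^{-d/2}\int R(q)e^{iq\cdot x}dq$. This is a real radial Schwartz function, and $\int g(x-y)g(x'-y)\,dy=G(x-x')$. Only the law of $V$ matters, so we may take $V(x)=I_1(g(x-\cdot))$, where $I_n$ denotes the $n$-fold Wiener–Itô integral with respect to white noise on $\mathbb R^d$.

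We use two standard facts [13, Section 1.1]. First, the maps $I_n/\sqrt{n!}$ identify $L^2(\Omega)$ unitarily with $\bigoplus_nL^2_{\rm sym}((\mathbb R^d)^n)$. Second, for symmetric $\varphi$,
$$
I_1(a)\,I_n(\varphi)=I_{n+1}\big(\mathrm{Sym}(a\otimes\varphi)\big)+n\,I_{n-1}\Big(\int a(y)\varphi(y,\cdot)\,dy\Big).
$$

Let $\mathcal H=L^2(\Omega\times\mathbb R^d)$. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathcal H$, so they include the expectation. We have $\mathcal H=\bigoplus_n\mathcal H^{(n)}$, where $\mathcal H^{(n)}$ consists of the $L^2$ functions $\varphi(x;y_1,\dots,y_n)$ which are symmetric in the $y_j$. Deterministic wave functions form $\mathcal H^{(0)}$, and functions of $x$ or $p$ act on the variable $x$ only. The product formula says that $V=A+A^*$, where for $\varphi\in\mathcal H^{(n)}$
$$
(A\varphi)(x;y_1,\dots,y_{n-1})=\sqrt n\int g(x-y)\,\varphi(x;y,y_1,\dots,y_{n-1})\,dy, \tag{2.1}
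$$
$$
(A^*\varphi)(x;y_0,\dots,y_n)=\frac1{\sqrt{n+1}}\sum_{j=0}^n g(x-y_j)\,\varphi(x;y_0,\dots,\widehat{y_j},\dots,y_n). \tag{2.2}
$$
The hat marks an omitted variable, and $A=0$ on $\mathcal H^{(0)}$.

We shall use the chaoses up to order
$$
M=\lceil|\log\lambda|^2\rceil .
$$
By (2.1) and (2.2),
$$
\|A\varphi\|+\|A^*\varphi\|\le C\sqrt M\,\|\varphi\|\qquad\text{for }\varphi\in\textstyle\bigoplus_{n\le M}\mathcal H^{(n)} . \tag{2.3}
$$
Let $\mathcal D$ be the space of such $\varphi$ with $H_0\varphi\in\mathcal H$, equipped with the graph norm of $H_0$. If $\varphi\in\mathcal D$, then almost surely both $H_0\varphi$ and $V\varphi$ are in $L^2(\mathbb R^d)$. By essential self-adjointness, $\varphi$ is in the domain of $H$ and $H\varphi=H_0\varphi+\lambda(A+A^*)\varphi$.

### 2.2 The self-energy

Fix cutoffs $\chi,\chi_1\in C_c^\infty(\mathbb R;[0,1])$ such that $\chi_1=1$ in a neighborhood of $\Lambda:=\operatorname{supp}\chi$. If $d=2$, we require $\operatorname{supp}\chi_1\subset(0,\infty)$. Put
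$$
\mathcal Z=\operatorname{supp}\chi_1+i[0,1].
$$
We call $f$ *admissible* if $f\in C_c^\infty(\mathbb R^d)$ or $f\equiv1$. For $\operatorname{Im}w>0$, let $K_{f,w}$ be the convolution kernel of $f(p)(w-H_0)^{-1}$. The following classical bound is the only dispersive estimate we need. It is proved in the Appendix.

**Lemma 2.1.** *Let $f$ be admissible. For $x\ne0$ the function $w\mapsto K_{f,w}(x)$ extends continuously to $\mathcal Z$, and*
$$
|K_{f,w}(x)|\le C\big(|x|^{-1/2}+|x|^{1-d}\big),\qquad w\in\mathcal Z .
$$

The right side is locally integrable and is $O(|x|^{-1/2})$ at infinity. Therefore, for $L\ge1$,
$$
(|K_{f,w}|*|g|)(x)\le C\langle x\rangle^{-1/2},\qquad
\sup_y\int_{|x-y|\le L}|K_{f,w}(x)|\,dx\le CL^d . \tag{2.4}
$$

Define
$$
\Theta_f(w,q)=\int G(x)K_{f,w}(x)\,e^{-iq\cdot x}dx . \tag{2.5}
$$
By dominated convergence, $\Theta_f$ is bounded and continuous on $\mathcal Z\times\mathbb R^d$. The function $\Theta_1$ is radial in $q$. For $\operatorname{Im}w>0$,
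$$
\Theta_f(w,q)=\int\frac{\widehat G(q-u)f(u)}{w-u^2/2}\,du .
$$
The on-shell value
$$
\Sigma_f(v)=\chi_1(v^2/2)\,\Theta_f(v^2/2,v)
$$
is a continuous function with compact support. Since $(s+i0)^{-1}-(s-i0)^{-1}=-2\pi i\,\delta(s)$, we have
$$
\Sigma_f(v)-\overline{\Sigma_{\bar f}(v)}=-i\chi_1(v^2/2)\int\sigma(v,u)f(u)\,du
$$
for $v\ne0$, and by continuity also for $v=0$. Consequently
$$
\big(\Sigma_f-\overline{\Sigma_{\bar f}}\big)-f\,\big(\Sigma_1-\overline{\Sigma_1}\big)=-i\chi_1(v^2/2)\,\mathcal Lf . \tag{2.6}
$$

### 2.3 The approximate solution

Until Section 4.2, $\psi_0$ denotes any deterministic wave function, possibly depending on $\varepsilon$, such that
$$
\|\psi_0\|\le C,\qquad\chi(H_0)\psi_0=\psi_0 . \tag{2.7}
$$
We write $\psi_t=e^{-itH}\psi_0$.

**Lemma 2.2.** *For every $T>0$ there is a $C^1$ function $t\mapsto\Psi_t\in\mathcal D$ such that*
$$
\|\Psi_0-\psi_0\|\to0,\qquad\int_0^{T/\varepsilon}\|(i\partial_t-H)\Psi_t\|\,dt\to0, \tag{2.8}
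$$
*and, for every admissible $f$,*
$$
\int_0^{T/\varepsilon}\big\|\lambda Af(p)\Psi_t-\lambda^2\Sigma_f(p)\Psi_t\big\|\,dt\to0 . \tag{2.9}
$$

By the Duhamel formula and unitarity, (2.8) implies
$$
\sup_{0\le t\le T/\varepsilon}\|\Psi_t-\psi_t\|\to0 . \tag{2.10}
$$
We prove Lemma 2.2 in Section 3. In Section 4 we differentiate observables along $\Psi_t$ and use (2.9) to remove the potential from the resulting commutator. What remains is the left side of (2.6).

## 3. $L^2$ Estimates of the Resolvent Expansion

For $\psi\in\mathcal H^{(0)}$ and $w\in\mathcal Z$ with $\operatorname{Im}w>0$, define $\phi_n\in\mathcal H^{(n)}$ by
$$
\phi_0=(w-H_0)^{-1}\psi,\qquad\phi_{n+1}=\lambda(w-H_0)^{-1}A^*\phi_n , \tag{3.1}
$$
and put $\phi_{-1}=0$.

### 3.1 Estimate of recollisions

**Lemma 3.1.** *Let $\gamma=1/(2d+1)$. For admissible $f$ and all $n\ge0$,*
$$
\big\|Af(p)\phi_{n+1}-\lambda\Theta_f(w,p)\phi_n\big\|\le C\,n^{3/2}\lambda^{1+\gamma}\big(\|\phi_n\|+\|\phi_{n-1}\|\big).
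$$

Think of $y_1,\dots,y_n$ as the sites of earlier collisions. The operator $A$ either undoes the last collision, which gives $\Theta_f$, or requires a return to an earlier site. A return from far away is suppressed by the decay of the Green function. On the other hand, the particle is rarely close to an earlier site.

*Proof of Lemma 3.1.* Write $K=K_{f,w}$. By (2.1), (2.2) and (3.1), the value of $Af(p)\phi_{n+1}$ at $(x;y_1,\dots,y_n)$ is
$$
\lambda\sum_{j=0}^n\iint g(x-y_0)\,K(x-x')\,g(x'-y_j)\,\phi_n(x';y_0,\dots,\widehat{y_j},\dots,y_n)\,dx'dy_0 .
$$
In the term $j=0$, the $y_0$ integration gives $G(x-x')$. By (2.5) this term is $\lambda\Theta_f(w,p)\phi_n$. Using the symmetry of $\phi_n$ in the other terms, we obtain
$$
Af(p)\phi_{n+1}-\lambda\Theta_f(w,p)\phi_n=\lambda\sum_{j=1}^nB_j\phi_n , \tag{3.2}
$$
where $B_j$ is the operator
$$
(B\varphi)(x,y)=\iint g(x-y')\,K(x-x')\,g(x'-y)\,\varphi(x',y')\,dx'dy'
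$$
acting on the variables $(x,y_j)$. This proves the lemma for $n=0$. For $n\ge1$ all terms on the right of (3.2) have the same $L^2$ norm, so we consider $j=1$.

By (2.4), the absolute value of the kernel of $B$ has a bounded integral over $(x',y')$. The Schwarz inequality gives
$$
|B\varphi(x,y)|^2\le C\iint|g(x-y')|\,|K(x-x')|\,|g(x'-y)|\,|\varphi(x',y')|^2\,dx'dy' .
$$
We integrate over $y$, and then over $x$ using (2.4) again. The result is
$$
\iint|B\varphi|^2\le C\iint\langle x'-y'\rangle^{-1/2}|\varphi(x',y')|^2\,dx'dy' .
$$
Hence, for any $L\ge1$,
$$
\|B_1\phi_n\|\le CL^{-1/4}\|\phi_n\|+C\big\|\mathbf 1_{|x-y_1|\le L}\,\phi_n\big\| . \tag{3.3}
$$

To estimate the last term, use (3.1) once more to write $\phi_n=\lambda n^{-1/2}\sum_{j=1}^n\varphi_j$, where
$$
\varphi_j(x;y_1,\dots,y_n)=\int K_{1,w}(x-x')\,g(x'-y_j)\,\phi_{n-1}(x';y_1,\dots,\widehat{y_j},\dots,y_n)\,dx' .
$$
By the Schwarz inequality and (2.4),
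$$
|\varphi_j|^2\le C\int|K_{1,w}(x-x')|\,|g(x'-y_j)|\,|\phi_{n-1}(x';y_1,\dots,\widehat{y_j},\dots,y_n)|^2\,dx' .
$$
Integrate first over $x$ in the ball $|x-y_1|\le L$. This gives a factor at most $CL^d$, uniformly in all other variables. Next integrate over $y_j$, which gives $\int|g|$. The remaining integral is $\|\phi_{n-1}\|^2$. This applies to every $j$, including $j=1$. Therefore
$$
\big\|\mathbf 1_{|x-y_1|\le L}\,\phi_n\big\|\le C\lambda\sqrt n\,L^{d/2}\|\phi_{n-1}\| . \tag{3.4}
$$
Choose $L=\lambda^{-4\gamma}$, so that $L^{-1/4}=\lambda L^{d/2}=\lambda^\gamma$. The lemma follows from (3.2)–(3.4). ∎

### 3.2 Estimate of the tail

Set
$$
C_0=\sup_{\mathcal Z\times\mathbb R^d}|\Theta_1|,\qquad\kappa=8(C_0+3),\qquad\eta=\kappa\varepsilon,\qquad\phi=\sum_{n=0}^M\phi_n .
$$

**Lemma 3.2.** *If $w\in\mathcal Z$ and $\operatorname{Im}w\ge\eta/2$, then*
$$
\|\phi_n\|\le2^{-n}\|\phi_0\|,\qquad0\le n\le M, \tag{3.5}
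$$
*and for admissible $f$*
$$
\big\|Af(p)\phi-\lambda\Theta_f(w,p)\phi\big\|\le C\lambda^{1+\gamma}\|\phi_0\| . \tag{3.6}
$$

*Proof of Lemma 3.2.* Take the scalar product of $\phi_{n+1}$ with the equation $(w-H_0)\phi_{n+1}=\lambda A^*\phi_n$. The imaginary part is
$$
(\operatorname{Im}w)\,\|\phi_{n+1}\|^2=\lambda\operatorname{Im}\langle A\phi_{n+1},\phi_n\rangle .
$$
Since $M^{3/2}\lambda^\gamma\to0$, Lemma 3.1 with $f=1$ gives, for all $n<M$,
$$
\|A\phi_{n+1}\|\le\lambda\big((C_0+1)\|\phi_n\|+\|\phi_{n-1}\|\big).
$$
If (3.5) holds up to $n$, it follows that
$$
\tfrac12\kappa\,\|\phi_{n+1}\|^2\le(C_0+3)\,4^{-n}\|\phi_0\|^2 .
$$
By the choice of $\kappa$, this is (3.5) for $n+1$.

To prove (3.6), sum Lemma 3.1 over $0\le n<M$, using (3.5) and $Af(p)\phi_0=0$. The only term left over is $\lambda\Theta_f(w,p)\phi_M$, whose norm is at most $C\lambda2^{-M}\|\phi_0\|$. Since $2^{-M}$ tends to zero faster than any power of $\lambda$, (3.6) follows. ∎

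### 3.3 Restriction to the energy shell

For $\alpha\in\Lambda$, let $\theta(\alpha)=\Theta_1(\alpha,q)$, where $q$ is any vector with $q^2/2=\max(\alpha,0)$. This is well defined and continuous, because $\Theta_1$ is continuous and radial in $q$. We now choose
$$
w=w(\alpha)=\alpha+i\eta-\varepsilon\theta(\alpha).
$$
Since $|\varepsilon\theta|\le\eta/2$, we have $\operatorname{Im}w\ge\eta/2$ and $w\in\mathcal Z$, so Lemma 3.2 applies. The vector $\phi=\phi(\alpha)\in\mathcal D$ depends continuously on $\alpha$. For functions of $\alpha$ we use the norm
$$
\|\varphi\|_\Lambda^2=\int_\Lambda\|\varphi(\alpha)\|^2\,d\alpha .
$$

**Lemma 3.3.** *Suppose $\|\psi\|\le C$. Then*
$$
(\alpha+i\eta-H)\phi(\alpha)=\psi+r(\alpha)\qquad\text{with}\qquad\|r\|_\Lambda=o(\lambda), \tag{3.7}
$$
*and for admissible $f$*
$$
\|Af(p)\phi-\lambda\Sigma_f(p)\phi\|_\Lambda\to0 . \tag{3.8}
$$

*Proof of Lemma 3.3.* We have $|w-q^2/2|\ge\frac12|\alpha+i\eta-q^2/2|$ for all $q$. By Plancherel's theorem $\|\phi_0\|_\Lambda^2\le4\pi\|\psi\|^2/\eta$. Together with (3.5), this gives
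$$
\|\phi_0\|_\Lambda+\|\phi\|_\Lambda\le C\lambda^{-1},\qquad\|\phi_M\|_\Lambda\le C\lambda^{-1}2^{-M}. \tag{3.9}
$$
Summing (3.1) over $n$, we find
$$
(w-H_0)\phi=\psi+\lambda A^*(\phi-\phi_M). \tag{3.10}
$$
Hence $\|(w-H_0)\phi\|_\Lambda\le C\sqrt M$ by (2.3). This is much smaller than $\lambda^{-1}$, and it forces $\phi$ onto the energy shell as follows.

Let $b(\alpha,w,q)$ be one of the two functions
$$
\Theta_f(w,q)-\Sigma_f(q),\qquad\Theta_1(w,q)-\theta(\alpha).
$$
It is bounded and continuous on $\Lambda\times\mathcal Z\times\mathbb R^d$, and it vanishes when $w=\alpha=q^2/2$. The region $|w-\alpha|+|w-q^2/2|\le1$ is compact. So for every $\delta>0$ there is a $C_\delta$ such that
$$
|b(\alpha,w,q)|\le\delta+C_\delta\big(|w-\alpha|+|w-q^2/2|\big).
$$
Since $|w(\alpha)-\alpha|\le C\varepsilon$, we obtain
$$
\lambda\,\|b(\alpha,w(\alpha),p)\,\phi\|_\Lambda\le C\delta+CC_\delta\big(\varepsilon+\lambda\sqrt M\big).
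$$
As $\delta$ is arbitrary, the left side tends to zero. By (3.6) and (3.9), the first choice of $b$ proves (3.8), and the second proves
$$
\|A\phi-\lambda\theta\phi\|_\Lambda\to0 .
$$

Finally, (3.10) and $\alpha+i\eta=w+\lambda^2\theta$ show that the equation in (3.7) holds with
$$
r=-\lambda(A\phi-\lambda\theta\phi)-\lambda A^*\phi_M .
$$
The first term is $o(\lambda)$ by what we just proved, and the second by (2.3) and (3.9). ∎

### 3.4 Return to the time variable

*Proof of Lemma 2.2.* For a function $\varphi$ on $\Lambda$, put
$$
\widetilde\varphi(t)=\frac1{2\pi}\int e^{-i\alpha t}\chi(\alpha)\varphi(\alpha)\,d\alpha .
$$
By Plancherel's theorem,
$$
\int_{\mathbb R}\|\widetilde\varphi(t)\|^2dt\le\|\varphi\|_\Lambda^2 . \tag{3.11}
$$
Let $k=\widetilde1$. This is a Schwartz function, and $\int k(s)e^{is\alpha}ds=\chi(\alpha)$.

Let $\tau=\lambda^{-1/2}$, and apply Lemma 3.3 with $\psi=e^{i\tau H_0}\psi_0$. The function $\Phi=i\widetilde\phi$ is smooth and bounded with values in $\mathcal D$. By (3.7),
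$$
\partial_t\Phi=-(iH+\eta)\Phi+k(t)\psi+\widetilde r(t). \tag{3.12}
$$
We define
$$
\Psi_t=e^{\eta t}\,\Phi(t+\tau).
$$
The shift by $\tau$ moves almost all of the source $k\psi$ to negative times.

For $0\le t\le T/\varepsilon$ we have $e^{\eta t}\le e^{\kappa T}$. The Schwarz inequality in $t$ and (3.11) give
$$
\int_0^{T/\varepsilon}\|(i\partial_t-H)\Psi_t\|\,dt\le C\int_\tau^\infty|k(s)|\,ds+C\lambda^{-1}\|r\|_\Lambda\to0 .
$$
In the same way, the integral in (2.9) is at most $C\|Af(p)\phi-\lambda\Sigma_f(p)\phi\|_\Lambda$, which tends to zero by (3.8).

It remains to compute $\Psi_0$. Since $\Phi$ is bounded and $\eta>0$, (3.12) gives
$$
\Psi_0=\int_0^\infty e^{-s(iH+\eta)}\big[k(\tau-s)\psi+\widetilde r(\tau-s)\big]\,ds .
$$
The contribution of $\widetilde r$ is at most $\eta^{-1/2}\|r\|_\Lambda\to0$. For deterministic $\varphi$ we have $\|V\varphi\|^2=G(0)\|\varphi\|^2$, so the Duhamel formula gives
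$$
\|e^{-s(iH+\eta)}\psi-e^{-isH_0}\psi\|\le C\lambda s .
$$
We may therefore replace $iH+\eta$ by $iH_0$ in the remaining term, with an error at most
$$
C\lambda\int_0^\infty s\,|k(\tau-s)|\,ds\le C\lambda\tau\to0 .
$$
After the substitution $s\mapsto\tau-s$, we obtain from (2.7)
$$
\Psi_0=\int_{-\infty}^\tau k(s)e^{isH_0}\psi_0\,ds+o(1)=\chi(H_0)\psi_0+o(1)=\psi_0+o(1).\qquad∎
$$

## 4. Wigner Transform of the Main Term

Fix $\zeta\in\mathbb R^d$, and let $U=e^{i\varepsilon\zeta\cdot x}$. This unitary operator commutes with $A$, and
$$
b(p)\,U=U\,b(p+\varepsilon\zeta) \tag{4.1}
$$
for any function $b$. In view of (1.5), we study
$$
m^\varepsilon_T(f)=\langle\psi_{T/\varepsilon},Uf(p)\psi_{T/\varepsilon}\rangle,\qquad|m_T^\varepsilon(f)|\le C\|f\|_\infty . \tag{4.2}
$$

### 4.1 The collision operator

Let
$$
\mathcal Bf=i(\zeta\cdot v)f+\chi_1(v^2/2)\,\mathcal Lf .
$$
For each $\varrho>0$, this is a bounded operator, in the supremum norm, on the space $\mathcal C_\varrho$ of continuous functions vanishing for $|v|\ge\varrho$.

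**Lemma 4.1.** *Under (2.7), for every $T>0$ and $f\in\mathcal C_\varrho$,*
$$
m_T^\varepsilon(f)-m_0^\varepsilon(f)-\int_0^Tm_s^\varepsilon(\mathcal Bf)\,ds\to0 .
$$

*Proof of Lemma 4.1.* By (4.2) and density, we may assume that $f\in C_c^\infty$. Let $O=Uf(p)$, and let $\Psi=\Psi_t$ be given by Lemma 2.2. Its norm is bounded by (2.10). Write $a\simeq a'$ if $\int_0^{T/\varepsilon}|a-a'|\,dt\to0$. In particular, errors which are uniformly $o(\varepsilon)$ can be dropped. By (2.8) and $V=A+A^*$,
$$
\frac d{dt}\langle\Psi,O\Psi\rangle\simeq i\langle\Psi,[H_0,O]\Psi\rangle+i\lambda Q ,
$$
where
$$
Q=\langle\Psi,AO\Psi\rangle+\langle A\Psi,O\Psi\rangle-\langle O^*\Psi,A\Psi\rangle-\langle AO^*\Psi,\Psi\rangle .
$$
By (4.1),
$$
[H_0,O]=U\big(\varepsilon\zeta\cdot p+\tfrac12\varepsilon^2\zeta^2\big)f(p),
$$
which gives the transport term of $\mathcal B$ up to $O(\varepsilon^2)$.

To treat $Q$, note that $AO=UAf(p)$ and $AO^*=U^*A\bar f(p-\varepsilon\zeta)$. By (2.3), removing the shift $\varepsilon\zeta$ in the second expression changes $\lambda Q$ by $O(\lambda\varepsilon\sqrt M)=o(\varepsilon)$. We can then apply (2.9), with the functions $f$, $1$, $1$, $\bar f$, to the four terms of $Q$:
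$$
\lambda Q\simeq\varepsilon\,\Big\langle\Psi,\Big[U\Sigma_f+\overline{\Sigma_1}\,Uf-Uf\,\Sigma_1-\overline{\Sigma_{\bar f}}\,U\Big]\Psi\Big\rangle .
$$
All functions here are evaluated at $p$. They are uniformly continuous, so by (4.1) we may move $U$ to the left with an error $o(\varepsilon)$. The identity (2.6) now shows that
$$
i\lambda Q\simeq\varepsilon\,\langle\Psi,U\chi_1(H_0)(\mathcal Lf)(p)\Psi\rangle .
$$
Altogether,
$$
\frac d{dt}\langle\Psi,Uf(p)\Psi\rangle\simeq\varepsilon\,\langle\Psi,U(\mathcal Bf)(p)\Psi\rangle .
$$
Integrate over $[0,T/\varepsilon]$ and replace $\Psi_t$ by $\psi_t$ using (2.10). ∎

### 4.2 Conclusion of the proof

*Proof of Theorem 1.1.* We start with the initial data. For $y\in\mathbb R^d$,
$$
\langle\psi_0^\varepsilon,Ue^{iy\cdot p}\psi_0^\varepsilon\rangle
=\int e^{i\zeta\cdot X}\,\overline{h(X)}\,h(X+\varepsilon y)\,e^{i[S(X+\varepsilon y)-S(X)]/\varepsilon}\,dX
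\to\int e^{i\zeta\cdot X+iy\cdot v}\,dF_0 .
$$
By Fourier inversion and dominated convergence,
$$
\langle\psi_0^\varepsilon,Uf(p)\psi_0^\varepsilon\rangle\to\int e^{i\zeta\cdot X}f(v)\,dF_0\qquad\text{for admissible }f. \tag{4.3}
$$

Let $\beta\in C_c^\infty(\mathbb R^d;[0,1])$, with $\beta=0$ near the origin if $d=2$. Choose the cutoffs of Section 2.2 so that $\chi(v^2/2)=1$ on $\operatorname{supp}\beta$. Then $\psi_0=\beta(p)\psi_0^\varepsilon$ satisfies (2.7), and we define $m_T^\varepsilon$ with this initial condition. Let $F_T^\beta$ solve (1.3) with initial condition $\beta^2F_0$, and put
$$
m_T(f)=\int e^{i\zeta\cdot X}f(v)\,dF^\beta_T .
$$
By (4.1), (4.3) and density, $m_0^\varepsilon(f)\to m_0(f)$ for $f\in\mathcal C_\varrho$. Since $|v|$ is conserved, $\chi_1(v^2/2)=1$ on the support of $F_s^\beta$. Thus (1.4) reads
$$
m_T(f)=m_0(f)+\int_0^Tm_s(\mathcal Bf)\,ds .
$$

Along any sequence $\varepsilon\to0$, set
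$$
D_T(f)=\limsup|m_T^\varepsilon(f)-m_T(f)| .
$$
Then $D_T(f)\le C\|f\|_\infty$ uniformly in $T$. Lemma 4.1 and Fatou's lemma give
$$
D_T(f)\le\int_0^TD_s(\mathcal Bf)\,ds,\qquad f\in\mathcal C_\varrho .
$$
Iterating $n$ times, we get $D_T(f)\le C\|f\|_\infty(T\|\mathcal B\|)^n/n!$ for every $n$. Hence $D_T(f)=0$. By density, $m_T^\varepsilon(f)\to m_T(f)$ for every continuous $f$ vanishing at infinity.

Next we remove the cutoff $\beta$. By unitarity and (4.3) with $\zeta=0$,
$$
\|\psi^\varepsilon_{T/\varepsilon}-\psi_{T/\varepsilon}\|^2=\|(1-\beta(p))\psi_0^\varepsilon\|^2\to\int(1-\beta)^2\,dF_0 .
$$
Also, $F_T-F_T^\beta$ is a positive measure of mass $\int(1-\beta^2)\,dF_0$. Both integrals can be made arbitrarily small by the choice of $\beta$. For $d=2$ this uses the hypothesis $F_0(\{v=0\})=0$. We conclude that for every $\zeta$ and every Schwartz function $f$,
$$
\langle\psi^\varepsilon_{T/\varepsilon},\,e^{i\varepsilon\zeta\cdot x}f(p)\,\psi^\varepsilon_{T/\varepsilon}\rangle\to\int e^{i\zeta\cdot X}f(v)\,dF_T .
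$$
The limit is unchanged if $f(p)$ is replaced by $f(p+\varepsilon\zeta/2)$. Finally, take the expectation in (1.5). The integrand is bounded by $C\|f_\zeta\|_\infty$, which is integrable in $\zeta$, so the theorem follows by dominated convergence. ∎

## Appendix

*Proof of Lemma 2.1.* For $\operatorname{Im}w>0$, let $\rho=\sqrt{-2w}\,|x|$ with $\operatorname{Re}\rho>0$. The free Green function is
$$
K_{1,w}(x)=-2(2\pi)^{-d/2}|x|^{2-d}\rho^{\,d/2-1}\,\mathsf K_{d/2-1}(\rho),
$$
where $\mathsf K_\mu$ is the modified Bessel function. The integral representation [9, 8.432.8]
$$
\mathsf K_\mu(\rho)=\sqrt{\frac\pi{2\rho}}\,\frac{e^{-\rho}}{\Gamma(\mu+\frac12)}\int_0^\infty e^{-s}s^{\mu-1/2}\Big(1+\frac s{2\rho}\Big)^{\mu-1/2}ds
$$
gives, with a constant $c_d$,
$$
K_{1,w}(x)=c_d\,|x|^{2-d}e^{-\rho}\int_0^\infty e^{-s}\big[s(s+2\rho)\big]^{(d-3)/2}ds .
$$
The square root $\sqrt{-2w}$ extends continuously to $\mathcal Z$, with nonnegative real part.

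If $d\ge3$, we use $|\rho|\le C|x|$ to obtain
$$
|K_{1,w}(x)|\le C|x|^{2-d}(1+|x|)^{(d-3)/2}.
$$
If $d=2$, then $0\notin\mathcal Z$, so $|s+2\rho|\ge2|\rho|\ge|x|/C$ and
$$
|K_{1,w}(x)|\le C|x|^{-1/2}.
$$
In both cases the stated bound holds for $f=1$, and continuity in $w$ follows by dominated convergence.

For $f\in C_c^\infty$, the kernel $K_{f,w}$ is the convolution of $K_{1,w}$ with a Schwartz function. It is therefore $O(\langle x\rangle^{-1/2})$ uniformly on $\mathcal Z$, and it is continuous in $w$, again by dominated convergence. ∎
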